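\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsfonts,amsthm,mathrsfs}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
\newcommand{\clk}{\mathcal{K}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clp}{\mathcal{P}}
\newcommand{\clv}{\mathcal{V}}
\newcommand{\scrt}{\mathscr{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\bi}{\mathbf{i}}

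\begin{document}

\title{Isomorphism classes of quantum homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a simply connected semisimple compact Lie group, $H$ a closed Poisson-Lie subgroup and $0<q<1$. We classify the $C^*$-algebras $C(G_q/H_q)$ up to isomorphism and up to Morita equivalence, with $G$, $H$ and $q$ all allowed to vary. The space $G/H$ is a principal torus bundle over a flag variety. On the factors of this variety over which the bundle is nontrivial, the $C^*$-algebra remembers exactly the complex structure and the bundle. On the other factors it remembers exactly the Bruhat order. In particular, $C(G_q)$ determines the group $G$. The isomorphisms between quantum quaternion spheres and odd dimensional quantum spheres form one of three exceptional families, and a single manifold can have infinitely many nonisomorphic quantizations.
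\end{abstract}

{\bf AMS Subject Classification No.:} 58B32, 46L35, 46L80, 19K33

\section{Introduction}

The $q$-deformation of a simply connected semisimple compact Lie group $G$ has a homogeneous space $G_q/H_q$ for every closed Poisson-Lie subgroup $H$. Among these spaces are the deformations of all connected semisimple compact groups, the odd dimensional quantum spheres, the quantum Stiefel manifolds and the quantum flag manifolds. Neshveyev \& Tuset (\cite{NT}) described the spectrum of $C(G_q/H_q)$ and proved that this algebra is $KK$-equivalent to $C(G/H)$. Saurabh (\cite{Sau}) used extension theory to show that the algebra $C(SP_q(2n)/SP_q(2n-2))$ of the quantum quaternion sphere is isomorphic to $C(S_q^{4n-1})$, just as the two classical spaces are homeomorphic. The groups on the two sides have different Lie types. This suggests the following questions.
\begin{enumerate}
\item When are $C(G_q/H_q)$ and $C(G'_{q'}/H'_{q'})$ isomorphic?
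\item Is it enough for $G/H$ and $G'/H'$ to be homeomorphic?
\item Can the group $G$ be recovered from the $C^*$-algebra $C(G_q)$?
\end{enumerate}

We answer all three. The space $G/H$ is a principal torus bundle over a flag variety $X$, and the bundle is described by a subgroup $L$ of the Picard group of $X$. The simple factors of $G$ decompose $X$ into a product. Write $X=X^+\times X^0$, where $X^0$ is the product of the factors on which every line bundle in $L$ is trivial. Our main result, Theorem \ref{main}, is this.
\begin{quote}\it
For $q,q'\in(0,1)$, the algebras $C(G_q/H_q)$ and $C(G'_{q'}/H'_{q'})$ are isomorphic if and only if they are Morita equivalent, and this happens if and only if there is a biholomorphic map $X^+\to X'^+$ carrying $L$ onto $L'$ and the Bruhat orders of $X^0$ and $X'^0$ are isomorphic.
\end{quote}
The condition can be read off from Dynkin diagrams. The answer to the second question is no: even conjugate subgroups $H$ and $H'$ can give nonisomorphic algebras. The answer to the third is yes. For example $C(Spin_q(2n+1))\not\cong C(SP_q(2n))$ for $n\geq 3$, although the two groups have the same dimension, Weyl group and $K$-groups. The theorem of \cite{Sau} is explained by the fact that both spheres lie over the same complex manifold $\bbc P^{2n-1}$. There are just two more coincidences of this kind, and they give
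\begin{align*}
C(Spin_q(2n+1)/SU_q(n))&\cong C(Spin_q(2n+2)/SU_q(n+1)),\\
C((G_2)_q/SU_q(2))&\cong C(Spin_q(7)/Spin_q(5)).
\end{align*}

Earlier work is mostly about the dependence on $q$ for a fixed space. Nagy (\cite{Nag}) proved that $C(SU_q(3))$ does not depend on $q$, and Giselsson (\cite{Gis}) proved this for every $C(G_q)$. Certain quotients of types $B$ and $D$ are treated in \cite{BBS} and \cite{Sau2}. By contrast, the polynomial $*$-algebras do depend on $q$ (\cite{Yun}). Hong \& Szyma\'nski (\cite{HS}) identified quantum spheres and projective spaces with graph algebras, and Matassa \& Yuncken (\cite{MY}) obtained higher rank graph algebras in the limit $q=0$. Brzezi\'nski, Kr\"ahmer, \'O Buachalla and Strung described quantum flag manifolds by graphs built from the Bruhat order (see the account in \cite{DZ}). Thus Propositions \ref{qinv} and \ref{flag} below are essentially known, and we include short proofs of the versions we need. Isomorphisms between Bruhat orders of parabolic quotients were studied by Coulembier (\cite{Cou}) and Newton (\cite{New}), who classified the pairs with isomorphic orders. We also have to control where an isomorphism sends the atoms, and we give a separate argument for this.

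In Section 2 we write $C(G_q/H_q)$ as an iterated extension. In Section 3 we construct the exceptional isomorphisms. For this we identify the $K$-theory of a quantum flag manifold with the classical Schubert calculus, and then correct a lifted system of generators by Voiculescu's theorem. In Section 4 we show that the index maps between neighbouring strata of the spectrum are given by coroots. An isomorphism need not respect the torus action, so it preserves these coroots only up to a change of basis that may vary from stratum to stratum. Section 5 shows that this is still enough to recover the Dynkin diagram. Section 6 contains the classification.

Some notation will be used throughout. We write $\cll(\clh)$, $\clk(\clh)$ and $Q(\clh)$ for the bounded operators, the compact operators and the Calkin algebra of $\clh$. Square brackets denote classes in the Calkin algebra or in $K$-theory. The left shift and the number operator on $\ell^2(\bbn)$ are $V$ and $N$, and $\scrt$ is the Toeplitz algebra. For $z\in\bbt$, $\chi_z$ is the character of $\scrt$ with $\chi_z(V)=z$. In a poset, $v\lessdot w$ means that $w$ covers $v$. Dynkin diagrams are numbered as in Bourbaki, and $q$ always lies in $(0,1)$.

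\section{Quantum homogeneous spaces as extensions}

Let $\Gamma$ be the Dynkin diagram of $G$ and $I$ its set of nodes. Let $T$ be the maximal torus and $W$ the Weyl group, and write $\alpha_i$, $\varpi_i$, $s_i$ for the simple roots, fundamental weights and simple reflections. Fix a set $J\subset I$ of \emph{marked} nodes and put $S=I\setminus J$. We identify $\bbz^J$ with the group generated by the $\varpi_j$, $j\in J$. For a subgroup $L\subset\bbz^J$, let $H$ be generated by the annihilator $L^\perp\subset T$ and the copies of $SU(2)$ attached to $S$. Every closed Poisson-Lie subgroup has this form (\cite{NT}, Proposition 1.1). A simple factor without marked nodes lies in $H$ and can be discarded.

\begin{dfn}\rm
A \emph{datum} is a triple $(\Gamma,J,L)$ as above in which every component of $\Gamma$ has a marked node. We put $\cla=\cla(\Gamma,J,L)=C(G_q/H_q)$ and $\clb=\cla(\Gamma,J,0)$.
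\end{dfn}

The subgroup attached to $L=0$ is a Levi subgroup. The quotient of $G$ by it is the flag variety $X$, whose Picard group is $\bbz^J$. Right translation gives an action $\gamma$ of the torus $\hat L=T/L^\perp$ on $\cla$, and hence a grading by $L$, with $\clb$ in degree zero. The word ``equivariant'' refers to this action unless we say otherwise. Note that
\begin{equation}\label{tensor}
\cla(\Gamma,J,L)=\Big(\bigotimes_a \cla(\Gamma_a,J_a,\bbz^{J_a})\Big)^{L^\perp},
\end{equation}
where $(\Gamma_a,J_a)$ runs over the components.

For representations of $C(G_q)$, put $\varphi*\psi=(\varphi\otimes\psi)\circ\Delta$. Let $\varepsilon_t$ be the character defined by $t\in T$. Let $\pi_i:C(G_q)\to\scrt$ be the restriction to $SU_{q_i}(2)$, followed by the representation which sends the fundamental matrix to
\[
\begin{pmatrix}V\sqrt{1-q_i^{2N}}&q_i^{N+1}\\ -q_i^N&\sqrt{1-q_i^{2N}}\,V^*\end{pmatrix}.
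\]
For a word $\bi=(i_1,\dots,i_m)$ with product $u\in W$, put $\pi_\bi=\pi_{i_1}*\cdots*\pi_{i_m}$ and $\beta_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$. Then
\begin{gather}
\chi_z\circ\pi_i=\varepsilon_{\alpha_i^\vee(z)},\label{symbol}\\
\varepsilon_t*\pi_\bi=\Ad\Omega(t)\circ(\pi_\bi*\varepsilon_{u^{-1}(t)}),\qquad \Omega(t)=\beta_1(t)^{-N}\otimes\cdots\otimes\beta_m(t)^{-N}.\label{move}
\end{gather}
For one letter both formulas are read off from the matrix, and \eqref{move} follows in general by iteration. If $\bi$ is a reduced word for $w$, then up to equivalence $\pi_\bi$ depends only on $w$. We denote it by $\pi_w$ and its Hilbert space by $\clh_w$.

Let $W^S$ be the set of shortest representatives of $W/W_S$, with the Bruhat order. It is graded by the length $\ell$ and has least element $e$. For $w\in W^S$ and $t\in\hat L$, put $\pi_{w,t}=\pi_w\circ\gamma_t$ and $Z_w=\{w\}\times\hat L$.

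\begin{thm}[\cite{NT}, Sections 2--4]\label{nt}\
\begin{enumerate}
\item[(a)] The algebra $\cla$ is of type I, and $(w,t)\mapsto\pi_{w,t}$ identifies $W^S\times\hat L$ with its spectrum. If $u\in wW_S$, then $\pi_u*\varepsilon_t$ restricts to a multiple of $\pi_{w,t}$ on $\cla$.
\item[(b)] The topology on $W^S\times\hat L$ does not depend on $q$. The closure of $Z_w$ is the union of the $Z_v$ with $v\leq w$.
\item[(c)] The representations $\pi_{w,t}$ identify the subquotient with spectrum $\bigcup_{\ell(w)=m}Z_w$ with $\bigoplus_{\ell(w)=m}C(\hat L,\clk(\clh_w))$.
\end{enumerate}
\end{thm}

For a lower set $Y\subset W^S$, let $\cla_Y$ be the quotient with spectrum $Y\times\hat L$, and let $\clb_Y$ be its part of degree zero. The notations $\cla_{\leq w}$ and $\cla_{<w}$ have the evident meaning. We have $\cla_{\{e\}}=C(\hat L)$. If $w\neq e$ is maximal in $Y$ and $Y_0=Y\setminus\{w\}$, there is a unital extension
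\begin{equation}\label{ext}
0\longrightarrow C(\hat L,\clk(\clh_w))\longrightarrow\cla_Y\longrightarrow\cla_{Y_0}\longrightarrow0.
\end{equation}
Write $\bar a$ for the image of $a$ in $\cla_{Y_0}$, and define $\tau_w:\cla_{Y_0}\to Q(\clh_w)$ by $\tau_w(\bar a)=[\pi_w(a)]$.

\begin{lmma}\label{lift}\
\begin{enumerate}
\item[(a)] The map $a\mapsto(\bar a,\,t\mapsto\pi_{w,t}(a))$ identifies $\cla_Y$ with the algebra of pairs $(b,f)\in\cla_{Y_0}\oplus C(\hat L,\cll(\clh_w))$ such that $[f(t)]=\tau_w(\gamma_tb)$ for all $t$.
\item[(b)] The hull of $\ker\tau_w$ is the closure of the point $(w,1)$ with that point removed. On $\clb_{Y_0}$, the kernel of $\tau_w$ is the kernel of $\clb_{Y_0}\to\clb_{<w}$.
\item[(c)] Consider a second extension of the form \eqref{ext} with the same torus. If $\Phi:\cla_{Y_0}\to\cla'_{Y_0'}$ is an equivariant isomorphism and $U$ is a unitary with $\tau'_{w'}\circ\Phi=\Ad[U]\circ\tau_w$, then $(b,f)\mapsto(\Phi(b),UfU^*)$ is an equivariant isomorphism $\cla_Y\to\cla'_{Y'}$.
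\end{enumerate}
\end{lmma}

\begin{proof}
Both algebras in (a) are extensions of $\cla_{Y_0}$ by $C(\hat L,\clk(\clh_w))$, and the map is the identity on the ideal and on the quotient. The image of $\tau_w$ is $\pi_w(\cla)/\clk(\clh_w)$, which gives the first assertion of (b). The second is the first for $L=0$. Part (c) follows from (a).
\end{proof}

By (a), an element of $\cla_Y$ of a given degree is the same thing as an element $b\in\cla_{Y_0}$ of that degree together with an arbitrary operator lifting $\tau_w(b)$.

\subsection{Two cases in which the extensions agree}

We use the following lemma of Nagy (\cite{Nag}, Lemma 2; see also \cite{Gis}, Lemmas 1 and 2). Let $C$ be a separable $C^*$-algebra of type I, and let $\phi_q:C\to Q(\clh)$, $q\in[q_0,q_1]$, be a point-norm continuous family of injective homomorphisms. Then there are unitaries $U_q$ with $U_{q_0}=1$ such that $\phi_q=\Ad[U_q]\circ\phi_{q_0}$, and such that $q\mapsto U_qxU_q^*$ is norm continuous whenever $[x]\in\phi_{q_0}(C)$.

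\begin{ppsn}\label{qinv}
Up to equivariant isomorphism, $\cla(\Gamma,J,L)$ does not depend on $q$.
\end{ppsn}

\begin{proof}
We follow the method of \cite{Nag} and \cite{Gis}, and show the parameter as a superscript. The algebra $\cla^q$ is the closed span of products $a^*b$, where $a$ and $b$ are matrix coefficients taken against highest weight vectors (\cite{NT}, Section 2). The modules can be realized on fixed weight graded Hilbert spaces, with generators depending continuously on $q$. Hence the finite sums of such products extend to families $b_q\in\cla^q$ for which every $q\mapsto\pi_w^q(b_q)$ is norm continuous, and homogeneous elements extend to homogeneous families.

Fix $[q_0,q_1]$. By induction on $Y$ we construct equivariant isomorphisms $\Phi^q:\cla_Y^{q_0}\to\cla_Y^q$ which act as the identity on $Y\times\hat L$, such that $\Phi^{q_0}=\mathrm{id}$ and $q\mapsto\pi_v^q(\Phi^q(a))$ is norm continuous for $v\in Y$. The case $Y=\{e\}$ is clear. Suppose that they are given on $Y_0$. By Lemma \ref{lift}(b) and Theorem \ref{nt}(b), the maps $\tau_w^q\circ\Phi^q$ all have the same kernel.

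These maps are point-norm continuous. Indeed, let $a$ be homogeneous and let $\epsilon>0$. Choose a family $b_q$ of the same degree with $\|\Phi^q(a)-\bar b_q\|<\epsilon$ at a given value of $q$. This norm is the maximum of the norms in the representations $\pi_v^q$, $v\in Y_0$, so the inequality persists nearby. There $\tau_w^q\Phi^q(a)$ is within $\epsilon$ of the continuous function $[\pi_w^q(b_q)]$.

Now apply Nagy's lemma to the quotient by the common kernel. Lemma \ref{lift}(c) gives the required isomorphisms on $Y$.
\end{proof}

\begin{ppsn}\label{flag}
If the posets $W^S$ and $W'^{S'}$ are isomorphic, then $\clb\cong\clb'$.
\end{ppsn}

\begin{proof}
Identify the posets, and suppose that we have an isomorphism $\Phi:\clb_{Y_0}\to\clb'_{Y_0}$ acting as the identity on the spectrum. By Lemma \ref{lift}(b), $\tau_w$ and $\tau_w'\circ\Phi$ are unital essential extensions of $\clb_{<w}$ by the compact operators. By \eqref{ext}, $\clb_{<w}$ is an AF algebra with free $K_0$-group, so $Ext(\clb_{<w})=0$ by the Universal Coefficient Theorem. The algebra also has a character, so weak and strong unitary equivalence of its extensions coincide (see \cite{Bla}, Sections 15 and 23). Thus Lemma \ref{lift}(c) applies, and we conclude by induction.
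\end{proof}

\section{Circle bundles and the exceptional isomorphisms}

In this section $J=\{j\}$ and $L=\bbz\varpi_j$, so that $\cla$ is graded by $\bbz$. Let $X_w$, $w\in W^S$, be the Schubert varieties in $X$, and let $\clo(1)$ be the ample generator of the Picard group. Define a matrix $M$ by the following identities in $K^0(X)$:
\begin{equation}\label{M}
[\clo(1)]\,[\clo_{X_u}]=\sum_{v\leq u}M_{vu}[\clo_{X_v}].
\end{equation}
The entries of $M$ are nonnegative (\cite{PR}; push forward from the full flag variety). We have $M_{uu}=1$, and $M_{vu}>0$ for $v\lessdot u$ by Chevalley's formula.

Let $z$ be the column of matrix coefficients of the simple module with highest weight $\varpi_j$, taken against a unit highest weight vector. Its entries have degree one and $z^*z=1$. Thus $\theta(b)=zbz^*$ is a homomorphism from $\clb$ to a matrix algebra over $\clb$, and it passes to each $\clb_Y$. If $x$ is a partial isometry whose matrix entries have degree $-1$, then
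\begin{equation}\label{degree}
[x^*x]=\theta_*[xx^*]\quad\text{in }K_0(\clb_Y),
\end{equation}
because $zx$ has degree zero and implements the equivalence.

\begin{ppsn}\label{K}
There are classes $\xi_v\in K_0(\clb)$, $v\in W^S$, with the following properties.
\begin{enumerate}
\item[(a)] For a lower set $Y$, the $\xi_v$ with $v\in Y$ give a basis of $K_0(\clb_Y)$, and the others vanish there. If $w$ is maximal in $Y$, then $\xi_w$ gives the class of a rank one projection in $\clk(\clh_w)\subset\clb_Y$.
\item[(b)] $[1]=\sum_v\xi_v$ and $\theta_*\xi_v=\sum_uM_{vu}\xi_u$.
\end{enumerate}
\end{ppsn}

\begin{proof}
We use the action of $T$ on $\clb$ by \emph{left} translation. By \eqref{move} it is implemented in $\pi_w$ by $\Omega$. The representation $\Omega$ has finite multiplicities, and its character is the formal series $d_w^{-1}$, where $d_w=\prod_k(1-e^{-\beta_k})$.

The six term sequences of \eqref{ext} show that $K_1^T(\clb_Y)=0$ and that the restriction maps on $K_0^T$ are onto. Choose $x_w\in K_0^T(\clb)$ whose image over the lower set $\{v:v\not>w\}$ is the class of the projection onto the vacuum vector of $\clh_w$. The $x_w$ form a basis over $R(T)$, and their nonequivariant images satisfy (a).

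For a finite dimensional $T$-module $\clv$ and an invariant projection $p\in\End(\clv)\otimes\clb$, put
\[
\iota_w[p]=d_w\,\ch\big(\pi_w(p)(\clv\otimes\clh_w)\big).
\]
This defines an $R(T)$-linear map from $K_0^T(\clb)$ to formal series supported in finitely many translates of the negative cone. We have $\iota_w(x_w)=d_w$, and $\iota_v(x_w)=0$ unless $v\geq w$. So $\iota=(\iota_w)_w$ is injective.

Let $u\in\End(\clv)\otimes C(G_q)$ be a unitary representation of $G_q$. By \eqref{move},
\begin{equation}\label{inter}
\pi_w(u)\big(w^{-1}(t)^{-1}\otimes\Omega(t)\big)=\big(t^{-1}\otimes\Omega(t)\big)\pi_w(u).
\end{equation}
Let $\eta$ be the projection onto a submodule of $\clv$ for the quantized Levi subgroup, and let $t\in T$ act on $\clv$ by $t^{-1}$. Then $u\eta u^*$ is an invariant projection over $\clb$, and \eqref{inter} gives $\iota_w[u\eta u^*]=w(\overline{\ch\eta\clv})$. Every simple module of the Levi subgroup occurs as some $\eta\clv$, generated by an extremal weight vector. In the same way, \eqref{inter} shows that
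\begin{equation}\label{theta}
\iota_w(\theta_*x)=e^{-w\varpi_j}\iota_w(x).
\end{equation}

On the classical side we use three standard facts (\cite{McL}, \cite{KK}, \cite{GK}). Restriction to the fixed points embeds $K_T^0(X)$ in $\prod_wR(T)$. The module $K_T^0(X)$ is generated over $R(T)$ by the homogeneous vector bundles. Finally, it has a basis $y_w$, dual to the classes $[\clo_{X_v}]$ under the Euler characteristic, such that $y_w|_w=d_w$, and $y_w|_v=0$ unless $v\geq w$.

The homogeneous bundle with fibre dual to $\eta\clv$ has the restrictions computed above. Hence the image of $\iota$ contains $K_T^0(X)$. Expand $y_w$ in terms of the $\iota(x_v)$. Evaluation at a minimal $v$ that occurs shows that only $v\geq w$ occur, and evaluation at $w$ shows that the coefficient of $\iota(x_w)$ is $1$. So the $\iota^{-1}(y_w)$ form a basis, related to the $x_w$ by a unitriangular matrix. Their nonequivariant images $\xi_w$ therefore satisfy (a).

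The isomorphism $\iota:K_0^T(\clb)\to K_T^0(X)$ preserves the unit class, and by \eqref{theta} it turns $\theta_*$ into multiplication by $[\clo(1)]$. We have $1=\sum y_w$, since every $\clo_{X_w}$ has Euler characteristic one. This and the transpose of \eqref{M} give (b).
\end{proof}

For a lower set $Y$, let $\cle_Y$ be the graph with vertex set $Y$ and $M_{vu}$ edges from $v$ to $u$. Each vertex carries one loop, and there are no other simple cycles. The algebra $C^*(\cle_Y)$ is generated by orthogonal projections $p_v$ and partial isometries $s_f$, with $s_f^*s_f=p_u$ when $f$ ends at $u$, and with $p_v=\sum s_fs_f^*$, summed over the edges leaving $v$. We give each $s_f$ degree $-1$. Put $\cle=\cle_{W^S}$. When $X$ is a projective space, $\cle$ is the graph of Hong \& Szyma\'nski (\cite{HS}).

\begin{ppsn}\label{graph}
There is an equivariant isomorphism $C^*(\cle)\cong\cla$.
\end{ppsn}

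\begin{proof}
By induction on $Y$ we construct an equivariant surjection $\Phi:C^*(\cle_Y)\to\cla_Y$ with $[\Phi(p_v)]=\xi_v$ in $K_0(\clb_Y)$. It is then injective by the gauge invariant uniqueness theorem (\cite{BPRS}). The case $Y=\{e\}$ is clear. Suppose that $\Phi$ is given on $Y_0=Y\setminus\{w\}$, and write $\clh=\clh_w$ and $\tau=\tau_w\circ\Phi$.

\textbf{Step 1: lifting the projections.} A nonzero projection in an AF algebra has a nonzero $K_0$-class. So by Lemma \ref{lift}(b), $\tau(p_v)\neq0$ exactly when $v<w$. Choose orthogonal projections $P_v$ on $\clh$, $v\in Y$, with sum $1$, such that $P_w$ has rank one, $P_v$ lifts $\tau(p_v)$ for $v<w$, and $P_v=0$ otherwise. By Lemma \ref{lift}(a) they define projections $\tilde p_v\in\clb_Y$.

We have $[\tilde p_w]=\xi_w$ and $[\tilde p_v]=\xi_v+n_v\xi_w$ for $v\in Y_0$, with integers $n_v$. Their sum is zero by Proposition \ref{K}(b). If $v\not\leq w$, passing to $\clb_{\leq w}$ shows that $n_v=0$. The $P_v$ with $v<w$ have infinite rank. By moving finite rank subprojections between them, we can make every $n_v$ zero.

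\textbf{Step 2: lifting the partial isometries.} Fix $v\in Y_0$. For each edge $f$ from $v$ to $u\in Y_0$, choose a lift $R_f\in P_v\cll(\clh)P_u$ of $\tau(s_f)$. For the edges from $v$ to $w$ put $R_f=0$. The row
\[
R=(R_f):\bigoplus_{u\in Y}(P_u\clh)^{\oplus M_{vu}}\longrightarrow P_v\clh
\]
is unitary modulo compact operators. After a compact perturbation it is a partial isometry whose kernel and cokernel have finite dimensions $a$ and $b$. By Lemma \ref{lift}(a) it defines a partial isometry $x$ of degree $-1$ over $\cla_Y$, and
\[
[x^*x]=\sum_uM_{vu}\xi_u-a\xi_w,\qquad [xx^*]=\xi_v-b\xi_w.
\]
Since $\theta_*\xi_w=\xi_w$ in $K_0(\clb_Y)$, equation \eqref{degree} and Proposition \ref{K}(b) give $a=b$. After a finite rank perturbation, $R$ is therefore unitary. For the loop at $w$ put $R_f=P_w$.

The $P_v$ and $R_f$ now define a unital representation $\rho$ of $C^*(\cle_Y)$ on $\clh$ which lifts $\tau$. By Lemma \ref{lift}(a), any such representation gives an equivariant homomorphism $C^*(\cle_Y)\to\cla_Y$ over $\Phi$.

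\textbf{Step 3: making the lift surjective.} Let $\zeta$ be a unit vector in $P_w\clh$. Let $\clh_0$ be the closed span of the vectors $R_\mu\zeta$, where $\mu$ is a path ending at $w$. The ideal generated by $p_w$ is mapped by $\rho$ onto $\clk(\clh_0)$. So $\rho=\rho_0\oplus\rho_1$, where $\rho_0$ acts on $\clh_0$. Both $\rho_1$ and the induced map $\dot\rho_0$ into $Q(\clh_0)$ factor through $C^*(\cle_{<w})$.

We claim that $\dot\rho_0$ is injective on $C^*(\cle_{<w})$. By Szyma\'nski's uniqueness theorem (\cite{Szy}), it suffices to show that no vertex projection is killed, and that each loop without an exit goes to a unitary with spectrum $\bbt$ in its corner. Let $v<w$. There is a path from $v$ to $w$ along covers, and preceding it by powers of the loop at $v$ gives infinitely many orthonormal vectors in $P_v\clh_0$. The loop at $v$ has no exit in $\cle_{<w}$ exactly when $v\lessdot w$. In that case it acts on $P_v\clh_0$ as an isometry of index $-M_{vw}\neq0$, so its essential spectrum is $\bbt$. This proves the claim.

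It follows that $\rho_1(a)=0$ whenever $\rho_0(a)$ is compact. By Voiculescu's theorem (\cite{Voi}), there is a unitary $U:\clh_0\to\clh$ such that $U\rho_0(a)U^*-\rho(a)$ is compact for all $a$, and has norm less than $1$ when $a$ is a vertex projection. Replace $\rho$ by $\Ad U\circ\rho_0$. This is again a lift of $\tau$, and the classes $[\tilde p_v]$ are unchanged.

Now $\clh_0=\clh$. If the paths $\mu$ and $\nu$ end at $w$, then $s_\mu s_\nu^*$ goes to the function $t\mapsto t^{|\nu|-|\mu|}\langle\,\cdot\,,R_\nu\zeta\rangle R_\mu\zeta$ in $C(\bbt,\clk(\clh))$. Appending loops at $w$ changes the exponent arbitrarily. Hence the image contains $C(\bbt,\clk(\clh))$, and the lift is onto.
\end{proof}

We recall the theorem of Onishchik and Demazure (\cite{Dem}; \cite{Akh}, Section 3.3). The connected automorphism group of a flag variety is the complex adjoint group of $G$, unless a component of $(\Gamma,J)$ appears on the left in the following list. In that case the corresponding factor of $X$ is also the flag variety of the larger group on the right.
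\begin{equation}\label{exc}
\begin{array}{lll}
(C_n,\{1\})\ \longrightarrow\ (A_{2n-1},\{1\}),&n\geq2,&\text{projective space},\\
(B_n,\{n\})\ \longrightarrow\ (D_{n+1},\{n+1\}),&n\geq3,&\text{spinor variety},\\
(G_2,\{1\})\ \longrightarrow\ (B_3,\{1\}),&&\text{quadric of dimension }5.
\end{array}
\end{equation}
We call a datum \emph{reduced} if none of its components appears on the left. Its \emph{reduction} is obtained by making these replacements and keeping $L\subset\bbz^J$. The pair $(X,L)$ is unchanged.

\begin{crlre}\label{reduce}
A datum and its reduction have isomorphic Bruhat orders and equivariantly isomorphic $C^*$-algebras.
\end{crlre}

\begin{proof}
In each line of \eqref{exc}, choose a Borel subgroup of the larger complex group containing one of the smaller. Each has as many orbits on $X$ as the Euler characteristic of $X$, so their orbits coincide. Hence the Schubert varieties, the matrix $M$ and the graph $\cle$ are the same on both sides. Now use Proposition \ref{graph} and equation \eqref{tensor}.
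\end{proof}

\section{Index maps between strata}

We return to an arbitrary datum. Put $L^*=\operatorname{Hom}(L,\bbz)=H_1(\hat L,\bbz)$. If $v\lessdot w$ in $W^S$, then $w=vs_\beta$ for a unique positive root $\beta$. We define the \emph{label} $c(v,w)\in L^*$ of this cover by
\[
c(v,w)(\lambda)=\langle\lambda,\beta^\vee\rangle.
\]
It is the class of the loop $z\mapsto\beta^\vee(z)$ in $\hat L$. For $c\in L^*$, let $\deg_c:K_1(C(\hat L)\otimes\clk)\to\bbz$ be the winding number along a loop representing $c$. Its value on a character $\lambda$ is $c(\lambda)$, so $\deg_c$ determines $c$.

\begin{lmma}\label{subword}
For every word $\bi$ there is an element $u\in W^S$, having a subword of $\bi$ as a reduced word, such that the restriction to $\cla$ of each $\pi_\bi*\varepsilon_t$ is weakly contained in $Z_u$.
\end{lmma}

\begin{proof}
For a reduced word this follows from Theorem \ref{nt}(a). Otherwise let $(\mathbf j,i)$ be the shortest initial segment of $\bi$ that is not reduced. The product of $\mathbf j$ has a reduced word ending in $i$. The representation $\pi_i*\pi_i$ factors through $C(SU_{q_i}(2))$, so it is weakly contained in the family $\pi_i*\varepsilon_t$, $t\in T$. Hence $\pi_{\mathbf j}*\pi_i$ is weakly contained in the family $\pi_{\mathbf j}*\varepsilon_t$. Move $\varepsilon_t$ to the right end by \eqref{move}, and use induction on the length.
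\end{proof}

For $v\lessdot w$, let $\cli$ be the subquotient of $\cla$ with spectrum $Z_v\cup Z_w$. It is an ideal of $\cla_{\leq w}$, and there is an extension
\begin{equation}\label{two}
0\longrightarrow C(\hat L,\clk(\clh_w))\longrightarrow\cli\longrightarrow C(\hat L,\clk(\clh_v))\longrightarrow0.
\end{equation}

\begin{ppsn}\label{index}
Let $\partial$ be the index map of \eqref{two}, and let $\operatorname{rank}:K_0(C(\hat L)\otimes\clk)\to\bbz$ be induced by evaluation at a point. Then $\operatorname{rank}\circ\,\partial=\deg_{c(v,w)}$. Moreover, $(v,t)$ lies in the closure of the point $(w,t)$.
\end{ppsn}

\begin{proof}
Let $(i_1,\dots,i_n)$ be a reduced word for $w$. There is exactly one position $k$ whose deletion gives a word for $v$, and $\beta=s_{i_n}\cdots s_{i_{k+1}}\alpha_{i_k}$.

Apply $\chi_z$ to the $m$th factor of $\pi_w(\cla)\subset\scrt^{\otimes n}$. By \eqref{symbol} and \eqref{move}, the result is equivalent to $\pi_{\mathbf j}*\varepsilon_t$ for some $t$, where $\mathbf j$ is the word with the $m$th letter deleted. If $m\neq k$, Lemma \ref{subword} shows that this representation is weakly contained in some $Z_u$ with $u<w$ and $u\neq v$. So it kills $\cli$. Therefore
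\[
\pi_w(\cli)\subset\clk^{\otimes(k-1)}\otimes\scrt\otimes\clk^{\otimes(n-k)}\cong\scrt\otimes\clk(\clh_v).
\]
If $m=k$, the result is $\pi_{v,\beta^\vee(z)}$, conjugated by a unitary that depends strongly continuously on $z$. Taking $z=1$ gives the last assertion.

We have shown that $\pi_w$ maps \eqref{two} to the Toeplitz extension tensored with $\clk(\clh_v)$. On the ideals this map is evaluation at $1$. On the quotients it is restriction to the loop $\beta^\vee$, followed by conjugation by a unitary multiplier. The index map of the Toeplitz extension is the winding number, since $V$ has index $1$. The formula follows by naturality.
\end{proof}

\begin{ppsn}\label{inv}
Suppose that $\cla$ and $\cla'$ are Morita equivalent. Then there are an order isomorphism $\phi:W^S\to W'^{S'}$ and group isomorphisms $h_v:L^*\to L'^*$, $v\in W^S$, such that
\begin{equation}\label{labels}
h_v(c(v,w))=c'(\phi(v),\phi(w))\qquad\text{whenever }v\lessdot w.
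\end{equation}
\end{ppsn}

\begin{proof}
The algebras are unital, so there is an isomorphism $\cla\otimes\clk\cong\cla'\otimes\clk$. It induces a homeomorphism of the spectra. We first show that the strata are determined by the topology.

Let $x\in Z_w$. By Theorem \ref{nt}, every other point in the closure of $x$ lies in some $Z_v$ with $v<w$. By Proposition \ref{index}, this closure meets $Z_v$ for every $v\lessdot w$. So $\ell(w)$ is the greatest length of a chain of distinct points which starts at $x$ and in which each point lies in the closure of the previous one. By Theorem \ref{nt}(c), the tori $Z_w$ with $\ell(w)=m$ are the connected components of the set where this number is $m$. Hence the homeomorphism restricts to homeomorphisms $f_v:Z_v\to Z'_{\phi(v)}$ for some bijection $\phi$. By Theorem \ref{nt}(b), $\phi$ is an order isomorphism. Let $h_v$ be the map induced by $f_v$ on $H_1$.

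The stable isomorphism matches the extensions \eqref{two}, and it preserves the rank maps. On the subquotient over $Z_v$ it is given by $f_v$ and a continuous family of automorphisms of $\clk$. Along a loop, such a family is implemented by a unitary multiplier of $C(\bbt)\otimes\clk$, because $H^2(\bbt,\bbz)=0$. So the isomorphism carries $\deg_c$ to $\deg_{h_v(c)}$. Now \eqref{labels} follows from Proposition \ref{index}.
\end{proof}

\section{Recovering the Dynkin diagram}

Let $\phi:W^S\to W'^{S'}$ be an order isomorphism. The atoms of $W^S$ are the $s_j$ with $j\in J$, so $\phi$ induces a bijection $j\mapsto j'$ from $J$ to $J'$. For $F\subset J$, put $\clp(F)=W^S\cap W_{S\cup F}$. This is the set of elements lying above no atom outside $F$, so $\phi$ maps it onto $\clp'(F')$.

\begin{lmma}\label{comp}
A subset $F\subset J$ is the set of marked nodes of a component of $\Gamma$ if and only if $F'$ has the same property in $\Gamma'$.
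\end{lmma}

\begin{proof}
The height of $\clp(F)$ is the number of positive roots supported in $S\cup F$ but not in $S$. So the heights of $\clp(F)$ and $\clp(J\setminus F)$ add up to that of $W^S$ exactly when no root has a support meeting both $F$ and $J\setminus F$. By considering highest roots, we see that this happens exactly when no component meets both sets.
\end{proof}

For such an $F$, the poset $\clp(F)$ is the Bruhat order of the component. It therefore suffices to treat connected diagrams.

\subsection{The Coxeter diagram}

In this subsection $\Gamma$ and $\Gamma'$ are connected and we ignore arrows. Thus $C_n$ is identified with $B_n$, and the diagrams $B_2$, $G_2$ and $F_4$ have a symmetry. Let $W(x)$ be the Poincar\'e polynomial. For $F\subset I$ put $\Pi_F=W(x)/W_{I\setminus F}(x)$, and write $\Pi_j$ when $F=\{j\}$.

\begin{lmma}\label{poin}
Suppose that $(\Gamma,j)$ and $(\Gamma',j')$ are not isomorphic and that $\Pi_j=\Pi'_{j'}$. Then, up to isomorphism and order, one of the following holds.
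\begin{enumerate}
\item[(a)] Both pairs are among the $(A_n,1)$, the $(B_n,1)$ and $(G_2,1)$.
\item[(b)] They are $(B_n,n)$ and $(D_{n+1},n+1)$, with $n\geq3$.
\item[(c)] They are $(B_n,k)$ and $(B_n,k-1)$, with $3k=2n+2$ and $n\geq5$.
\item[(d)] They are $(B_7,6)$ and $(D_8,3)$.
\end{enumerate}
\end{lmma}

\begin{proof}
We write multisets of integers as formal sums of symbols $\{d\}$. Let $\delta$ be the multiset of degrees of $W$, minus that of $W_{I\setminus\{j\}}$, minus $\{1\}$. Then $\Pi_j=\prod_d(1-x^d)^{\delta(d)}$, so $\Pi_j$ determines $\delta$. In the classical types, $\delta$ is as follows:
\[
\begin{array}{ll}
(A_{h-1},k),\ k\leq h/2:&\sum_{i=1}^k(\{h+1-i\}-\{i\}),\\[2pt]
(B_n,k):&b_k=\sum_{i=1}^k(\{2n+2-2i\}-\{i\}),\\[2pt]
(D_{n+1},k),\ k\leq n-1:&d_k=b_k+\{n+1\}-\{n+1-k\},\\[2pt]
(D_{n+1},k),\ k=n,n+1:&b_n.
\end{array}
\]
The largest integer with a positive coefficient is always the Coxeter number $h$. It is the only one precisely for the pairs in (a). For the other pairs let $h_2$ be the second largest. In type $A$ we have $h_2=h-1$. In types $B$ and $D$ we have $h\geq 6$, and $h_2$ is $h-2$ or $h/2+1$. For $F_4$, $E_6$, $E_7$, $E_8$, the pair $(h,h_2)$ is $(12,8)$, $(12,9)$, $(18,14)$, $(30,24)$ respectively. So $(h,h_2)$ determines the diagram, except that it may not separate $B_n$ from $D_{n+1}$.

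In type $A$, the degree $k(h-k)$ of $\Pi_j$ determines $k$. In the exceptional types, the following values of $\Pi_j(1)$ separate the nodes up to symmetry:
\[
\begin{array}{ll}
F_4:&24,\ 96,\ 96,\ 24,\\
E_6:&27,\ 72,\ 216,\ 720,\ 216,\ 27,\\
E_7:&126,\ 576,\ 2016,\ 10080,\ 4032,\ 756,\ 56,\\
E_8:&2160,\ 17280,\ 69120,\ 483840,\ 241920,\ 60480,\ 6720,\ 240.
\end{array}
\]
It remains to compare the $b_k$ and $d_k$ for a fixed $n\geq3$.

If $b_k=b_m$ with $m<k$, then $\sum_{m<i\leq k}\{2n+2-2i\}=\sum_{m<i\leq k}\{i\}$. The terms on the left are even, so $m=k-1$ and $3k=2n+2$. This forces $n\geq5$ and $4\leq k\leq n-1$, and it is case (c).

If $d_k=d_m$ with $m<k$, then
\[
\sum_{m<i\leq k}\{2n+2-2i\}+\{n+1-m\}=\sum_{m<i\leq k}\{i\}+\{n+1-k\}.
\]
This is impossible, since $n+1-k$ is smaller than every term on the left.

Suppose that $d_k=b_m$. If $m\leq k$, the coefficient of $\{n+1\}$ in $d_k-b_m$ is positive. So $m>k$, and
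\[
\sum_{k<i\leq m}\{i\}+\{n+1\}=\sum_{k<i\leq m}\{2n+2-2i\}+\{n+1-k\}.
\]
Comparison of the largest terms gives $n=2k+1$. After we cancel them, the identity reads
\[
\{k+1\}+\cdots+\{m\}=\{k+2\}+\{2k\}+\{2k-2\}+\cdots,
\]
with $m-k$ terms on each side. Thus $m\geq k+2$, and parity gives $m\leq k+3$. If $m=k+2$, then $k=1$ and $n=m=3$. This coincidence comes from the symmetry of $D_4$ and case (b). If $m=k+3$, then $k=3$, $n=7$ and $m=6$, which is case (d).
\end{proof}

\begin{ppsn}\label{cox}
Either the bijection $j\mapsto j'$ extends to an isomorphism of Coxeter diagrams, or $|J|=1$ and we are in case (a) or (b) of Lemma \ref{poin}.
\end{ppsn}

\begin{proof}
For $F\subset J$, the polynomial $\Pi_F$ is the ratio of the rank generating functions of $W^S$ and $\clp(J\setminus F)$. Hence $\Pi_F=\Pi'_{F'}$. In particular, Lemma \ref{poin} applies to every $j\in J$.

We need one more invariant. The elements of rank two which lie above $s_j$ and above no other atom are the $s_is_j$, where $i\in S$ is adjacent to $j$. Let $n(i,j)$ be the height of the lower set $\{w:w\not\geq s_is_j\}$. Suppose that the component $\Gamma_i$ of $\Gamma\setminus\{j\}$ containing $i$ has no marked node. Then this lower set is $W^S\cap W_{I\setminus\{i\}}$. Indeed, in a reduced word for $w\in W^S$, every letter $s_i$ is followed later by a letter $s_j$. Otherwise the final segment starting at $s_i$ would lie in $W_{I\setminus\{j\}}$ and have a right descent in $\Gamma_i\subset S$.

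\textbf{Case 1: $|J|=1$.} We must exclude (c) and (d). For $(B_n,k)$ with $1<k<n$, the two numbers $n(i,k)$ are $k$ and $2(n-k)+1$. In case (c) we get the pairs $\{k,k-1\}$ and $\{k-1,k+1\}$, which differ. In case (d) we get $\{6,3\}$ for $(B_7,6)$ and $\{3,10\}$ for $(D_8,3)$.

\textbf{Case 2: $|J|\geq2$ and $\Gamma\not\cong\Gamma'$.} Every marked node must fall under (a), (b) or (d). Up to symmetry, this leaves three possibilities:
\begin{itemize}
\item $(A_3,\{1,3\})$ and $(B_2,\{1,2\})$, whose posets have heights $5$ and $4$;
\item $(A_5,\{1,5\})$ and $(G_2,\{1,2\})$, with heights $9$ and $6$;
\item $(B_7,\{6,7\})$ and $(D_8,\{3,8\})$, with heights $34$ and $43$.
\end{itemize}
So this case does not occur.

\textbf{Case 3: $|J|\geq2$ and $\Gamma=\Gamma'$.} Apart from (c), each $j'$ is the image of $j$ under some symmetry of $\Gamma$. We must show that one symmetry works for all $j$. This is immediate for $B_2$, $G_2$, $D_n$, $E_7$ and $E_8$. In the other types we use the fact that $W_{I\setminus\{i,j\}}$ and $W_{I\setminus\{i',j'\}}$ have the same degrees, for all $i,j\in J$.

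In type $F_4$ or $E_6$, suppose that no symmetry works. Then there are $i,j\in J$ in the two different orbits of size two, with one fixed and the other moved. Exactly one of the pairs $\{i,j\}$ and $\{i',j'\}$ is adjacent. The complementary diagrams are $A_2$ and $A_1\times A_1$ in type $F_4$, and $A_4$ and $A_3\times A_1$ in type $E_6$. This is a contradiction.

In type $A_{h-1}$, suppose that no symmetry works. Then there are $i,j\neq h/2$ with $i'=i$ and $j'=h-j$. Flipping both diagrams if necessary, we may assume that $i<j$. The two nodes cut $h$ into parts of sizes $i$, $j-i$, $h-j$, and the degrees determine this multiset. If $i<h-j$, the parts for $i',j'$ are $i$, $h-j-i$, $j$, and equality forces $j=h/2$. If $i>h-j$, they are $h-j$, $i+j-h$, $h-i$, and equality forces $i=h/2$. Both are excluded.

In type $B_n$ with $n\geq3$, every marked node is fixed unless (c) occurs. Replacing $\phi$ by its inverse if necessary, suppose that $k'=k-1$, where $k=2(n-k+1)$. Let $m\in J$ be different from $k-1$ and $k$, so that $m'=m$. The ratio of the orders of $W_{I\setminus\{m,k\}}$ and $W_{I\setminus\{m,k-1\}}$ is $(k-m)/k$ if $m<k-1$, and $k/(m-k+1)\geq2$ if $m>k$. It is never $1$, so no such $m$ exists. Hence $J=\{k-1,k\}$, and $\phi$ exchanges the two atoms. It must then exchange $s_{k-2}s_{k-1}$ and $s_{k+1}s_k$. But
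\[
n(k-2,k-1)=(n-k+2)^2-(n-k)^2=2k,\qquad n(k+1,k)=2k-1,
\]
which is again a contradiction.
\end{proof}

\subsection{The arrows}

Now let $\phi$ and $h_v$ be as in Proposition \ref{inv}. For $j\in J$ put $c_j=c(e,s_j)$. This is the $j$th coordinate function on $L\subset\bbz^J$. We call a node $j$ \emph{active} if it is marked and $c_j\neq0$, and we call a component \emph{active} if it has an active node. Since $h_e(c_j)=c'_{j'}$, the bijection $j\mapsto j'$ preserves activity.

For $0\neq c\in L^*$, let $\operatorname{div}(c)$ be the largest integer dividing $c$ in $L^*$, and put $\operatorname{div}(0)=0$. Every $h_v$ preserves $\operatorname{div}$. Let $j$ be active, and let $F$ consist of $j$ and the inactive marked nodes of its component. For a cover $v\lessdot w=vs_\beta$ in $\clp(F)$ we have $c(v,w)=\langle\varpi_j,\beta^\vee\rangle c_j$. Therefore $\phi$ preserves the integers
\begin{equation}\label{mult}
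m_j(v,w)=\langle\varpi_j,\beta^\vee\rangle=\operatorname{div}(c(v,w))/\operatorname{div}(c_j)
\end{equation}
attached to the covers in $\clp(F)$.

\begin{ppsn}\label{dyn}
Suppose that both data are reduced. Then on each active component the bijection $j\mapsto j'$ extends to an isomorphism of Dynkin diagrams.
\end{ppsn}

\begin{proof}
Apply Proposition \ref{cox} to the component. Suppose first that it has one marked node $j$, and that we are in case (a) or (b). The final segments of a reduced word for the top element of $\clp(\{j\})$ form a maximal chain. Every positive root whose support contains $j$ occurs as $\beta$ along this chain. So the maximum of \eqref{mult} is the coefficient of $\alpha_j^\vee$ in the highest coroot. The reduced diagrams in case (a) are $(A_n,1)$, $(B_n,1)$ and $(G_2,2)$, with maxima $1$, $2$ and $3$. Those in case (b) are $(C_n,n)$ and $(D_{n+1},n+1)$, with maxima $2$ and $1$. Hence neither case occurs.

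Thus $j\mapsto j'$ extends to an isomorphism $\psi$ of Coxeter diagrams. Suppose that the component has a multiple bond, with ends $a$ and $b$. We show that $\psi$ preserves its direction.

\textbf{Case 1: both $a$ and $b$ are active.} The elements of rank two above both $s_a$ and $s_b$ are $s_as_b$ and $s_bs_a$. We have
\[
c(s_a,s_as_b)=c_b,\qquad c(s_a,s_bs_a)=c_b+mc_a,\qquad m=-\langle\alpha_a,\alpha_b^\vee\rangle.
\]
The map $h_{s_a}$ carries this unordered pair of labels to the corresponding pair for the second datum. So $m\operatorname{div}(c_a)$ is preserved. Since $h_e$ preserves $\operatorname{div}(c_a)\neq0$, the integer $m$ is preserved. It is larger than $1$ exactly when $\alpha_a$ is long.

\textbf{Case 2: at most one of $a$ and $b$ is active.} Choose an active node $j$ nearest to the bond, and let $a$ be the nearer end. Let $\Lambda$ be the path
\[
j=i_1,\ i_2,\ \dots,\ i_{r-1}=a,\ i_r=b.
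\]
It contains no active node other than $j$. With $F$ as above, we claim that $\alpha_a$ is long if and only if there is a cover $v\lessdot w$ in $\clp(F)$ with $\ell(w)\leq r$ and $m_j(v,w)\geq2$. This condition is preserved by $\phi$, and the claim applies equally to the path $\psi(\Lambda)$. So the claim finishes the proof.

If $\alpha_a$ is long, take $v=s_{i_{r-1}}\cdots s_{i_1}$ and $w=s_bv$. Then
\[
\beta^\vee=v^{-1}\alpha_b^\vee=\alpha_b^\vee+m(\alpha_{i_{r-1}}^\vee+\cdots+\alpha_{i_1}^\vee),
\]
so $m_j(v,w)=m\geq2$.

Suppose now that $\alpha_a$ is short and that such a cover exists. The support of $\beta$ is connected, contains $j$ and is not of type $A$. So it contains $\Lambda$. It is also contained in the support of $w$, which has at most $r$ elements. Hence it equals $\Lambda$. For a double bond, $\Lambda$ has type $C_r$ with $j$ as its first node. The corresponding weight is minuscule, so $m_j(v,w)\leq1$. For a triple bond, $r=2$ and $j=a$. Then $\beta^\vee$ is $\alpha_a^\vee+\alpha_b^\vee$ or $\alpha_a^\vee+3\alpha_b^\vee$, and $m_j(v,w)=1$. In both cases we have a contradiction.
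\end{proof}

\section{Classification of quantum homogeneous spaces}

For a datum $(\Gamma,J,L)$, let $(\Gamma^+,J^+)$ be the union of the active components, and let $(\Gamma^0,J^0)$ be the union of the others. Then $L\subset\bbz^{J^+}$, and the flag variety splits as $X=X^+\times X^0$. We can now prove the main result.

\begin{thm}\label{main}
Let $G$ and $G'$ be simply connected semisimple compact Lie groups, let $H$ and $H'$ be closed Poisson-Lie subgroups, and let $q,q'\in(0,1)$. The following are equivalent.
\begin{enumerate}
\item[(i)] $C(G_q/H_q)$ and $C(G'_{q'}/H'_{q'})$ are isomorphic.
\item[(ii)] They are Morita equivalent.
\item[(iii)] There is a biholomorphic map $X^+\to X'^+$ carrying $L$ onto $L'$, and the Bruhat orders of $X^0$ and $X'^0$ are isomorphic.
\item[(iv)] After both data are reduced by \eqref{exc}, there is an isomorphism of marked Dynkin diagrams $(\Gamma^+,J^+)\to(\Gamma'^+,J'^+)$ carrying $L$ onto $L'$, and the Bruhat orders of $(\Gamma^0,J^0)$ and $(\Gamma'^0,J'^0)$ are isomorphic.
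\end{enumerate}
When these conditions hold, the isomorphism in (i) can be chosen equivariant with respect to an isomorphism $\hat L\cong\hat L'$.
\end{thm}

\begin{proof}
By Corollary \ref{reduce} we may assume that both data are reduced. Clearly (i) implies (ii).

Assume (ii), and take $\phi$ and $h_v$ from Proposition \ref{inv}. Since $h_e(c_j)=c'_{j'}$, the transpose of $h_e$ is an isomorphism $L'\to L$ which simply relabels coordinates. So $j\mapsto j'$ carries $L$ onto $L'$. By Lemma \ref{comp}, this bijection matches the components, and active ones correspond to active ones. Proposition \ref{dyn} gives the isomorphism of $(\Gamma^+,J^+)$ with $(\Gamma'^+,J'^+)$. Finally, $\phi$ maps $\clp(J^0)$ onto $\clp'(J'^0)$. This proves (iv).

Assume (iv). By \eqref{tensor},
\[
\cla(\Gamma,J,L)=\cla(\Gamma^+,J^+,L)\otimes\cla(\Gamma^0,J^0,0).
\]
Apply Proposition \ref{qinv} to each component in \eqref{tensor}. It shows that the first factor is equivariantly isomorphic to its counterpart for the second datum. The second factors are isomorphic by Proposition \ref{flag}. This proves (i), together with the last assertion.

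Clearly (iv) implies (iii). Conversely, for reduced data the complex adjoint groups of $\Gamma^+$ and $\Gamma'^+$ are the connected automorphism groups of $X^+$ and $X'^+$. So a biholomorphic map conjugates one group onto the other. Compose it with a suitable element of the second group, which acts trivially on the Picard group. The resulting map preserves the base point and matches the Borel subgroups and maximal tori. It then induces an isomorphism of marked Dynkin diagrams, and it acts on the Picard groups by the corresponding bijection $J^+\to J'^+$. Thus (iii) implies (iv).
\end{proof}

The condition on Bruhat orders is also explicit. By Lemma \ref{comp}, Proposition \ref{cox} and Corollary \ref{reduce}, it says that the components can be matched, so that matched components have isomorphic marked Coxeter diagrams or are related as in case (a) or (b) of Lemma \ref{poin}. This agrees with \cite{Cou} and \cite{New}.

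\begin{crlre}
Let $G$ and $G'$ be connected semisimple compact Lie groups, not necessarily simply connected. Then $C(G_q)$ and $C(G'_{q'})$ are isomorphic, or Morita equivalent, if and only if $G\cong G'$.
\end{crlre}

\begin{proof}
The algebra $C(G_q)$ belongs to the datum $(\Gamma,I,L)$, where $L$ is the character lattice of a maximal torus of $G$. This datum is reduced and all its components are active. So (iv) says that the root data of $G$ and $G'$ are isomorphic.
\end{proof}

\begin{crlre}
Let $G$ and $G'$ be simple and simply connected, and let $H$ and $H'$ be the semisimple parts of proper standard Levi subgroups. Then $C(G_q/H_q)\cong C(G'_{q'}/H'_{q'})$ if and only if the marked Dynkin diagrams are isomorphic, or they are isomorphic to those of one of the following pairs:
\[
\begin{array}{llll}
SP(2n)/SP(2n-2)&\text{and}&SU(2n)/SU(2n-1),&n\geq2,\\
Spin(2n+1)/SU(n)&\text{and}&Spin(2n+2)/SU(n+1),&n\geq3,\\
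G_2/SU(2)&\text{and}&Spin(7)/Spin(5).&
\end{array}
\]
In the last line, $SU(2)$ is the subgroup attached to the long simple root.
\end{crlre}

\begin{proof}
Here $L=\bbz^J$, so the assertion follows from (iv) and the list \eqref{exc}.
\end{proof}

The first of these three families is the theorem of \cite{Sau}.

\begin{rmrk}\rm
The homeomorphism type of $G/H$ does not determine the algebra. The groups $SO(4)$ and $SU(2)\times SO(3)$ are diffeomorphic, but their quantized algebras are not Morita equivalent. For another example, take $G=SU(2)\times SU(2)$, $J=I$ and $L=\bbz(a,b)$, with $a$ and $b$ coprime and nonzero. All the spaces $G/H$ are diffeomorphic to $S^2\times S^3$. By Theorem \ref{main}, the pairs $(a,b)$ and $(a',b')$ give isomorphic algebras only when $(a',b')$ is $\pm(a,b)$ or $\pm(b,a)$. In particular $(1,1)$ and $(1,-1)$ give nonisomorphic algebras, although the two subgroups are conjugate in $G$. In the other direction, if all components are active, then an isomorphism of the $C^*$-algebras forces $G/H$ and $G'/H'$ to be diffeomorphic, by (iii).
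\end{rmrk}

\begin{thebibliography}{99}

\bibitem{Akh} D. N. Akhiezer, \emph{Lie group actions in complex analysis}, Vieweg, 1995.

\bibitem{BPRS} T. Bates, D. Pask, I. Raeburn and W. Szyma\'nski, The $C^*$-algebras of row-finite graphs, \emph{New York J. Math.} 6 (2000).

\bibitem{BBS} A. Bhuva, S. Biswas and B. Saurabh, Topological invariance of quantum homogeneous spaces of type $B$ and $D$, arXiv:2406.19074.

\bibitem{Bla} B. Blackadar, \emph{$K$-theory for operator algebras}, second edition, Cambridge University Press, 1998.

\bibitem{Cou} K. Coulembier, The classification of blocks in BGG category $\mathcal O$, arXiv:1903.02717.

\bibitem{DZ} F. D'Andrea and S. E. Zegers, On amplified graph $C^*$-algebras as cores of Cuntz-Krieger algebras, arXiv:2510.16430.

\bibitem{Dem} M. Demazure, Automorphismes et d\'eformations des vari\'et\'es de Borel, \emph{Invent. Math.} 39 (1977).

\bibitem{Gis} O. Giselsson, $q$-independence of the Jimbo-Drinfeld quantization, \emph{Comm. Math. Phys.} 376 (2020), arXiv:1811.01864.

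\bibitem{GK} W. Graham and S. Kumar, On positivity in $T$-equivariant $K$-theory of flag varieties, \emph{Int. Math. Res. Not.} (2008).

\bibitem{HS} J. H. Hong and W. Szyma\'nski, Quantum spheres and projective spaces as graph algebras, \emph{Comm. Math. Phys.} 232 (2002).

\bibitem{KK} B. Kostant and S. Kumar, $T$-equivariant $K$-theory of generalized flag varieties, \emph{J. Differential Geom.} 32 (1990).

\bibitem{MY} M. Matassa and R. Yuncken, Crystal limits of compact semisimple quantum groups as higher-rank graph algebras, \emph{J. Reine Angew. Math.} 802 (2023), arXiv:2208.13201.

\bibitem{McL} J. McLeod, The K\"unneth formula in equivariant $K$-theory, in \emph{Algebraic topology, Waterloo 1978}, Lecture Notes in Math. 741, Springer, 1979.

\bibitem{Nag} G. Nagy, A rigidity property for quantum $SU(3)$ groups, in \emph{Advances in geometry}, Progr. Math. 172, Birkh\"auser, 1999, 297--336.

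\bibitem{NT} S. Neshveyev and L. Tuset, Quantized algebras of functions on homogeneous spaces with Poisson stabilizers, \emph{Comm. Math. Phys.} 312 (2012), arXiv:1103.4346.

\bibitem{New} J. Newton, Classifying quotients on Coxeter groups by isomorphism in Bruhat order, arXiv:2303.06619.

\bibitem{PR} H. Pittie and A. Ram, A Pieri-Chevalley formula in the $K$-theory of a $G/B$-bundle, \emph{Electron. Res. Announc. Amer. Math. Soc.} 5 (1999).

\bibitem{Sau} B. Saurabh, $q$-invariance of quantum quaternion spheres, arXiv preprint (2015); published as Topological invariance of quantum quaternion spheres, \emph{Pacific J. Math.} 288 (2017).

\bibitem{Sau2} B. Saurabh, $C(SO_q(2n+1)/SO_q(2n-1))$ as iterated torsioned quantum double suspensions of $C(\bbt)$, arXiv:2602.17075.

\bibitem{Szy} W. Szyma\'nski, General Cuntz-Krieger uniqueness theorem, \emph{Internat. J. Math.} 13 (2002).

\bibitem{Voi} D. Voiculescu, A non-commutative Weyl-von Neumann theorem, \emph{Rev. Roumaine Math. Pures Appl.} 21 (1976).

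\bibitem{Yun} R. Yuncken, Algebraic isomorphisms of quantized homogeneous spaces, arXiv:2409.06139.

\end{thebibliography}

\end{document}
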